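# A line of defects does not change the dynamical exponent of the critical Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the dynamical exponent $z$ of the critical square-lattice Ising model is unchanged by a line of defects of any finite ferromagnetic strength. The defect may be inhomogeneous and may have any fixed width. The exponent is defined by the relaxation time, or by the mixing time, under the worst boundary condition. We also prove that, after an ordered start, the magnetisation of a chain defect lies between $t^{-\eta^*/4}$ and $t^{-\eta^*/2z}$ up to subpower factors, where $\eta^*$ is the static exponent of the line. Its decay is therefore nonuniversal.

---

Since the work of Janssen, Schaub and Schmittmann [1], relaxation at early times has been a standard way to measure critical exponents. Simões and Drugowich de Felício [2] applied it to the Ising model with a line of defects, a marginal perturbation. Their simulations indicated that local dynamical exponents vary with the defect coupling while $z$ does not. Pleimling and Iglói [3] developed the scaling theory and tested it on ladder defects. That theory takes $z$ from the bulk, as field theory suggests for surfaces [4]. The rigorous results we know concern the pure model. Lubetzky and Sly [5] proved that its relaxation time is polynomial in any rectangle with any fixed boundary condition. Masaoka, Soejima and Watanabe [6] proved that on tori of odd side $L$ it is at least $c(L/\ln L)^2$. Numerically $z=2.1667(5)$ [7]. In this letter we prove that the defect leaves $z$ unchanged, although the value of $z$ is unknown, and we deduce bounds on the relaxation of the line itself.

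The model lives on $\mathbb Z^2$. Bonds with both ends in the strip $S=\mathbb Z\times\{-w,\dots,w\}$ have arbitrary reduced couplings in $[0,K_{\max}]$. All other bonds have the critical coupling $K_c=\frac12\ln(1+\sqrt2)$. This includes chain and ladder defects. Each spin receives heat-bath updates at rate one, and $E_y$ denotes the update at $y$, a conditional expectation. In a rectangle $R$ with a fixed $\pm$ boundary condition and Gibbs measure $\mu$, the relaxation time is the best constant $\tau$ in

$$\operatorname{Var}f\le\tau\,\mathcal D_R(f),\qquad \mathcal D_U(f)=\sum_{y\in U}\langle(f-E_yf)^2\rangle. \tag{1}$$

Metropolis rates change $\tau$ only by a bounded factor.

Let $T(L)$ be the largest $\tau$ over all rectangles with sides at most $L$ and all such boundary conditions. Define $T_{\rm mix}(L)$ likewise from the time needed to come within total variation distance $1/4$ of $\mu$ from any start. Let $T_0(L)$ be $T(L)$ for the pure model, and put $z=\limsup \ln T_0(L)/\ln L$, which is finite by [5]. Constants $c,C$ depend only on $w$ and $K_{\max}$. Our main result is that, for large $L$,

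$$T_0(L)\le T(L)\le e^{C\sqrt{\ln L\,\ln\ln L}}\max_{1\le r\le L}\,(L/r)^2\,T_0(r), \tag{2}$$

and that

$$\limsup_{L\to\infty}\frac{\ln T(L)}{\ln L}=\limsup_{L\to\infty}\frac{\ln T_{\rm mix}(L)}{\ln L}=z. \tag{3}$$

The left inequality in (2) holds by definition, since a rectangle may avoid $S$. The content is the right inequality, which holds wherever the defect crosses the rectangle.

The second result concerns the chain defect of [2], where $w=0$ and the line has coupling $K'\ge0$. The exact solution of Bariev [8] and of McCoy and Perk [9] gives, along the line,

$$\langle\sigma_0\sigma_n\rangle=n^{-\eta^*+o(1)},\qquad \eta^*=\Big(\frac2\pi\arctan e^{-2(K'-K_c)}\Big)^2. \tag{4}$$

Let $m(t)$ be the magnetisation of a site of the line when the infinite lattice starts with all spins plus. Using (4), we show that

$$t^{-\eta^*/4-o(1)}\le m(t)\le t^{-\eta^*/2z+o(1)}. \tag{5}$$

The right side, with the pure value of $z$, is the scaling law used in [2].

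The proofs use the random-cluster (FK) representation, with its Markov property, duality and the FKG inequality [10]. They also use three published results.

- Duminil-Copin, Hongler and Nolin [11, Theorem 1 and Sec. 5.4]. In the pure critical FK model, rectangles of bounded aspect ratio are crossed with probability bounded away from 0 and 1, uniformly in the boundary condition (RSW). Let $H_n=[-n,n]\times[0,n]$ have a free base and any boundary condition on its other three sides $\partial H_n$. Then the origin is joined to $\partial H_n$ with probability of order $n^{-1/2}$.
- Ding, Song and Sun [12, Corollary 1.3]. In a finite ferromagnet with arbitrary site-dependent fields, the covariance of two spins is at most their correlation in zero field.
- Peres and Winkler [13, Theorem 1.1]. From the all-plus start, omitting heat-bath updates makes the law stochastically larger and no closer to equilibrium (censoring).

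Below, $\Gamma$ denotes a factor $C(\ln L)^C$ that may change from line to line, where $L$ is the largest length involved. We write $Q_s(x)=[x-s,x+s]\times[-w-s,w+s]$.

We begin with the cost of giving opposite signs to two disjoint sets $X,Y$ of a finite subgraph $G$. Let $Z(a,b)$ be the zero-field, free-boundary partition function with $\sigma_X=a$ and $\sigma_Y=b$, and put

$$\varepsilon_G(X,Y)=Z(+,-)/Z(+,+).$$

This is the probability that no open path joins $X$ to $Y$ in the FK measure with $X\cup Y$ wired. It decreases when bonds are added to $G$. We claim two bounds for $s\ge100$. First,

$$\varepsilon_G(X,Y)\ge\Gamma^{-1}\quad\text{if } X\subset Q_u(x),\ \ Y\cap Q_{u+s}(x)=\emptyset,\ \ s\le u\le4s. \tag{6}$$

Second, suppose that $X,Y\subset S$ lie on opposite sides of $s$ consecutive columns, and that $G$ lies between the heights $-w-h_2$ and $w+h_1$, with $h_1,h_2\ge s$. Then

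$$\varepsilon_G(X,Y)\ge\Gamma^{-1}\,s/\sqrt{h_1h_2}. \tag{7}$$

To prove these, let $\phi$ be the pure free FK measure on a half-box containing $H_n$. For $1\le a\le n$,

$$c\,(a/n)^{1/2}\le\phi(\partial H_a\leftrightarrow\partial H_n)\le C\,(a/n)^{1/2}. \tag{8}$$

For the lower bound, an arm from the origin to $\partial H_n$ contains such a crossing, and its part inside $H_a$ has conditional probability at most $Ca^{-1/2}$. For the upper bound we may assume $n\ge2a$. The crossing, an arm to $\partial H_{2a}$ and a half-circuit in $H_{2a}\setminus H_a$ together give an arm to $\partial H_n$, so FKG and RSW apply.

Now work in $H_{2n}$. For a base point $k$ with $|k|\le n/4$, let $\mathcal A_k$ be the event that $k$ is joined to $k+\partial H_n$. Its probability is of order $n^{-1/2}$. If $|k-l|=d\ge1$, then $\mathcal A_k\cap\mathcal A_l$ requires two arms of length $d/3$ and a crossing from distance $2d$ to distance $n$, on disjoint sets of bonds. Successive conditioning and (8) give $\phi(\mathcal A_k\cap\mathcal A_l)\le C(dn)^{-1/2}$.

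The dual half-planes above and below $S$ are pure and critical. Place mirror copies of $H_{2n}$ in them, with $n=\lfloor s/10\rfloor$. Call the vertical dual path across $S$ between the two copies of $k$ a rung. Each rung is open with probability at least $c$, whatever the other bonds do. The dual configuration therefore dominates independent rungs together with two independent free half-boxes, for any wiring outside the half-boxes.

In this product measure, let $\mathcal N$ count the $k$ whose rung is open and for which $\mathcal A_k$ occurs on both sides. Then

$$\langle\mathcal N\rangle\ge c,\qquad \langle\mathcal N^2\rangle\le C+C\sum_{k\ne l}\frac1{n|k-l|}\le C\ln n.$$

So a dual *bridge* across the defect, meaning $\mathcal N>0$, has probability at least $c/\ln n$. Each of its arms meets any half-circuit in $H_{3n/4}\setminus H_{n/4}$.

For (6), put one bridge on each side of the annulus $Q_{u+s}(x)\setminus Q_u(x)$. Add these half-circuits, and join them by RSW crossings above and below $S$. By FKG, a dual circuit surrounds $Q_u(x)$ with probability at least $\Gamma^{-1}$, whatever happens outside the annulus.

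For (7), put one bridge, with its half-circuits, in the $s$ columns between $X$ and $Y$. By (8), it can be continued to distance $h_1$ above and $h_2$ below at a cost $c(s/h_1)^{1/2}(s/h_2)^{1/2}$. On each side, one more half-circuit and a vertical crossing lead it out of $G$. The resulting dual path separates $X$ from $Y$.

The next step is to pass from constant configurations to arbitrary ones. Let $\mu$ be the model on $G$ with arbitrary fields, which includes boundary conditions and conditioning on other spins. Write $\mu(a,b)$ for the probability that $\sigma_X=a$ and $\sigma_Y=b$, and $\varepsilon=\varepsilon_G(X,Y)$. We claim that

$$\mu(a,b)\,\mu(a',b')\ge\varepsilon^2\,\mu(a,b')\,\mu(a',b). \tag{9}$$

Summing over $a'$, and then over $b'$, gives

$$\mu(a|b)\ge\varepsilon^2\mu(a|b'),\qquad\mu(a|b)\ge\varepsilon^2\mu(a). \tag{10}$$

To prove (9), put $I_a(b)=\ln\mu(a,b)$ and $\Delta(a)=I_a(+)-I_a(-)$. Marginals inherit the FKG lattice condition. Hence for $a\ge a'$ the function $I_a-I_{a'}$ is increasing, and its oscillation is $\Delta(a)-\Delta(a')\ge0$.

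For general $a,a'$, bound the oscillation once by passing through $a\wedge a'$ and once by passing through $a\vee a'$. In the average of the two bounds, $\Delta(a)$ and $\Delta(a')$ cancel:

$$\operatorname{osc}(I_a-I_{a'})\le\Delta(a\vee a')-\Delta(a\wedge a')\le\Delta(+)-\Delta(-).$$

The right side equals $4\kappa$, where $\kappa$ is the effective coupling between the two spins obtained by contracting $X$ and $Y$. Fields on these two spins do not change $\kappa$, so choose them to cancel the effective fields. The covariance is then $\tanh\kappa$. By [12], $\kappa$ is at most its zero-field value $-\frac12\ln\varepsilon$, which proves (9).

For the zero-field measure $\nu$ on $G$, one power of $\varepsilon$ is enough:

$$\nu(a,b)\ge\varepsilon\,\nu(a)\,\nu(b). \tag{11}$$

The argument is of the kind used for ratio mixing in [14]. Let $\phi^{XY},\phi^X,\phi^Y$ be the FK measures with $X\cup Y$, $X$ or $Y$ wired. Let $\mathcal C_a$ be the decreasing event that no open path joins opposite spins of $a$, and define $\mathcal C_b$ likewise. Then

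$$\frac{\nu(a)}{\nu(+_X)}=\phi^X(\mathcal C_a),\qquad\frac{\nu(b)}{\nu(+_Y)}=\phi^Y(\mathcal C_b),\qquad\frac{\nu(a,b)}{\nu(+,+)}\ge\phi^{XY}(\mathcal C_a,\mathcal C_b,X\not\leftrightarrow Y).$$

On $X\not\leftrightarrow Y$, condition on the open clusters of the sites of $Y$, which determine $\mathcal C_b$. The remaining bonds follow $\phi^X$ conditioned on some bonds being closed. So $\mathcal C_a$ has conditional probability at least $\phi^X(\mathcal C_a)$.

Conditioning instead on the clusters of $X$ gives $\phi^{XY}(\mathcal C_b,X\not\leftrightarrow Y)\ge\varepsilon\,\phi^Y(\mathcal C_b)$. Since $\nu(+,+)\ge\nu(+_X)\nu(+_Y)$ by FKG, (11) follows.

We can now estimate the cost of cutting the defect. Let $R$ have sides at most $L$ and any boundary condition, and suppose that $\Sigma=R\cap S$ is not empty. Let $r_0\le r\le L$, where $r_0=2w+100$. Let $A$ and $B$ be the parts of $\Sigma$ strictly left of column $x-r$ and strictly right of column $x+r$. Then, for all configurations $a$ on $A$ and $b$ on $B$,

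$$\mu(a)\,\mu(b)\le\Gamma\,\frac Lr\,\mu(a,b). \tag{12}$$

To see this, let $s$ be the largest integer $s\ge r$ with $Q_{4s}(x)\subset R$, and take $s=r$ if there is none. In both cases $Q_{8s}(x)\not\subset R$. Let $a_1$ be the restriction of $a$ to $A_1=A\cap Q_s(x)$, and $b_1$ the restriction of $b$ to $B_1=B\cap Q_{2s}(x)$.

We first check that $\varepsilon_R(A\setminus A_1,B)\ge\Gamma^{-1}(s/L)^{1/2}$. If $Q_{8s}(x)$ leaves $R$ through the top or bottom, this is (7) with heights $8s$ and $L$. If it leaves on the left, then $A\setminus A_1\subset Q_{4s}(x-5s)$ and (6) applies. If it leaves on the right, then $B\subset Q_{4s}(x+4s)$ and (6) applies again. Using (10) conditionally on $a_1$, we get

$$\frac{\mu(b|a)}{\mu(b)}\ge\Gamma^{-1}\frac sL\,\frac{\mu(b|a_1)}{\mu(b)}=\Gamma^{-1}\frac sL\,\frac{\mu(a_1|b)}{\mu(a_1)}. \tag{13}$$

If $s=r$, then $A_1$ is empty and (12) is proved. Otherwise $Q_{4s}(x)\subset R$, and we continue as follows.

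By (6) and (10) applied to $A_1$ and $B\setminus B_1$, we have $\mu(a_1|b)\ge\Gamma^{-1}\mu(a_1|b_1)$. Let $\nu$ be the free zero-field measure on $Q_{4s}(x)$. On $Q_{2s}(x)$, both $\mu$ and $\nu$ are mixtures of the same conditional laws, given the spins of $Q_{4s}(x)\setminus Q_{3s}(x)$. By (6) and (10), these laws agree within a factor $\Gamma$. Therefore (11) and (7) give

$$\frac{\mu(a_1|b_1)}{\mu(a_1)}\ge\Gamma^{-1}\frac{\nu(a_1,b_1)}{\nu(a_1)\nu(b_1)}\ge\Gamma^{-1}\frac rs.$$

With (13), this proves (12). The single power of $L/r$ is the sum of the two half-plane exponents $1/2$. It does not depend on the defect.

We turn to the dynamics, combining a block decomposition [15] with a left-to-right canonical path [16] on the defect alone. Rectangles that avoid $S$ have $\tau\le T_0(L)$, so keep $R$ as above. Given $f$, put $g=\langle f|\sigma_\Sigma\rangle$. Once $\sigma_\Sigma$ is fixed, $R\setminus\Sigma$ consists of at most two independent pure rectangles. Hence

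$$\operatorname{Var}f=\langle(f-g)^2\rangle+\operatorname{Var}g,\qquad\langle(f-g)^2\rangle\le T_0(L)\,\mathcal D_R(f). \tag{14}$$

Divide the columns into consecutive groups $[x_j-r,x_j+r]$, of which those with $j=1,\dots,p$ cover $R$, where $p+1\le3L/r$. Let $A_j$ and $B_j$ now denote the parts of $\Sigma$ left and right of group $j$. Let $W_j$ be the part of $\Sigma$ in groups $j$ and $j+1$. Take independent samples $\xi,\xi'$ of $\mu$ and define

$$F_j=\langle f\,|\,\sigma_{A_j}=\xi'_{A_j},\ \sigma_{B_j}=\xi_{B_j}\rangle,\qquad G_j=\langle f\,|\,\sigma_{A_j}=\xi'_{A_j},\ \sigma_{B_{j+1}}=\xi_{B_{j+1}}\rangle.$$

Then $F_0=g(\xi)$ and $F_{p+1}=g(\xi')$. Put

$$V_j=\big\langle\,(g-\langle g|\sigma_{\Sigma\setminus W_j}\rangle)^2\,\big\rangle.$$

The difference $F_j-G_j$ depends only on $(\xi'_{A_j},\xi_{B_j})$. By (12), we may replace the product law of this pair by the marginal of $\mu$, at a cost $\Gamma L/r$. Under $\mu$, the difference is a conditional expectation of $g-\langle g|\sigma_{\Sigma\setminus W_j}\rangle$. So its mean square under the product law is at most $\Gamma(L/r)V_j$. The same holds for $F_{j+1}-G_j$.

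Write $F_0-F_{p+1}$ as the sum of these $2(p+1)$ differences. The Cauchy–Schwarz inequality gives

$$\operatorname{Var}g\le\Gamma\,(L/r)^2\sum_{j=0}^pV_j. \tag{15}$$

To bound $V_j$, note the following. If $\mu(a,b)\ge\delta\mu(a)\mu(b)$ for all configurations on $X$ and $Y$, then functions $g$ of $\sigma_X$ and $h$ of $\sigma_Y$ satisfy

$$\operatorname{Var}g\le\delta^{-1}\langle(g-h)^2\rangle\le2\delta^{-1}\big[\langle(f-g)^2\rangle+\langle(f-h)^2\rangle\big]. \tag{16}$$

Indeed, under the product measure the mean of $(g-h)^2$ is at least $\operatorname{Var}g$.

We have $W_j\subset Q_{2r+1}(x_j+r)$. The rectangle $U_j=R\cap Q_{4r+2}(x_j+r)$ has sides at most $9r$, and each site belongs to at most five of the $U_j$. Apply (16) conditionally on $\sigma_{\Sigma\setminus W_j}$, with $X=W_j$, $Y=R\setminus(U_j\cup\Sigma)$ and $h=\langle f|\sigma_{R\setminus U_j}\rangle$. By (6) and (10) we may take $\delta=\Gamma^{-1}$. Thus

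$$V_j\le\Gamma\,\big[T_0(L)\,\mathcal D_R(f)+T(9r)\,\mathcal D_{U_j}(f)\big].$$

Inserting this in (14) and (15) yields the recursion

$$T(L)\le\Gamma\,\big[(L/r)^3\,T_0(L)+(L/r)^2\,T(9r)\big]. \tag{17}$$

Fix $M$ by $\ln M=\sqrt{\ln L\ln\ln L}$, and keep $M$ and $\Gamma$ at their values for the initial $L$. At a scale $\ell\ge9r_0M$, the choice $r=\lfloor\ell/9M\rfloor$ gives

$$T(\ell)\le\Gamma\,[M^3T_0(\ell)+M^2T(\ell/M)].$$

At a smaller scale, $r=r_0$ gives $T(\ell)\le\Gamma M^3T_0(\ell)$, because $T(9r_0)\le C$ and $T_0\ge1$. The iteration therefore stops after $k\le\ln L/\ln M$ steps, with

$$T(L)\le\Gamma^{k+1}M^3\sum_{i=0}^kM^{2i}\,T_0(L/M^i).$$

Both $\Gamma^{k+1}$ and $M^3$ are at most $e^{C\sqrt{\ln L\ln\ln L}}$. This proves (2).

To obtain (3) we need one more consequence of (9). If $X$ and $Y$ are at distance at least $d$ in a rectangle or torus of size $L$, then

$$\mu(b|a)\ge\delta\,\mu(b|a'),\qquad\delta=\Gamma^{-(L/d)^2}. \tag{18}$$

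Indeed, cover $X$ by $C(L/d)^2$ squares of side $s=\lfloor d/10\rfloor$, and change $a$ into $a'$ one square at a time. A square within distance $s$ of $S$ lies in some $Q_{2s}(x)$ with $Q_{3s}(x)$ disjoint from $Y$, so (6) applies. Any other square is surrounded by a pure annulus, so RSW applies. For bounded $d$, change one spin at a time at bounded cost.

Consider now a torus, with the defect closed into a ring. Take for $X$ and $Y$ two opposite rows outside $S$, and put $g=\langle f|\sigma_X\rangle$, $h=\langle f|\sigma_Y\rangle$. By (16) and (18), the variance of $f$ is at most $\Gamma$ times the sum of its mean conditional variances given either row. Repeat this with two opposite columns. What remains are rectangles with fixed boundary spins, so the relaxation time of the torus is at most $\Gamma T(L)$.

In the pure case, this bound and [6] give $z\ge2$. Since $T_0(r)\le r^{z+o(1)}$, the maximum in (2) is then at most $L^{z+o(1)}$. This proves (3) for $T$. It also bounds the relaxation time of the torus with a defect by $L^{z+o(1)}$.

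For the mixing time we use censoring recursively, an idea taken from [17]. Let $X$ and $Y$ be the columns of $R$ congruent to $0$ and to $d$ modulo $2d$. Removing either set leaves independent strips of width less than $2d$. Let $t_1$ be the worst mixing time of such a strip. Start from all plus and proceed in three stages.

1. Freeze $X$ and run for a time $Ct_1\ln L$. The law is then within $L^{-3}$ of $\mu(\cdot|\sigma_X=+)$. By (18), the marginal of this measure on $Y$ is at most $\delta^{-1}$ times that of $\mu$.
2. Freeze $Y$ and run for the same time. The law is then within $2L^{-3}$ of a measure whose density with respect to $\mu$ is at most $\delta^{-1}$.
3. Run freely for a time $T(L)\ln(L^3/\delta)$. By contraction in $L^2(\mu)$, the law is then within $3L^{-3}$ of $\mu$.

By [13], the uncensored dynamics does at least as well. The same holds from all minus. Under the monotone coupling, all initial states have then merged except with probability at most $6/L$. Treating each strip in the same way, with rows in place of columns, we find

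$$T_{\rm mix}(L)\le\Gamma\,\big[T_{\rm mix}(2d)+(L/d)^2\,T(L)\big].$$

Iterate with $d=\lfloor\ell/2M\rfloor$ at scale $\ell$. Once $\ell<4M$, use the general bound $T_{\rm mix}(\ell)\le C\ell^2T(\ell)$. The result is $T_{\rm mix}(L)\le L^{o(1)}T(L)$. Since $T_{\rm mix}\ge cT$ for every reversible chain in continuous time, (3) is proved.

Finally, we establish (5). Let $\bar m_n$ be the equilibrium magnetisation at the centre of $Q_n(0)$ with plus boundary condition. Let $\phi$ now be the free infinite-volume FK measure with the chain defect.

The bridge construction also works on the direct lattice. There the half-boxes are based on the rows $\pm1$, and each rung consists of two unmodified vertical bonds. So an open circuit exists in $Q_{2s}(0)\setminus Q_s(0)$ with probability at least $\Gamma^{-1}$. Such a circuit joins arms of length $4s$ from the sites $0$ and $s$ of the line. By FKG, and because free boundary conditions minimise the correlation,

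$$\langle\sigma_0\sigma_s\rangle\ge\Gamma^{-1}\,\phi\big(0\leftrightarrow\partial Q_{4s}(0)\big)^2.$$

By (6) and (10), the spin marginals on $Q_{4s}(0)$ of the free state and of the plus measure on $Q_{6s}(0)$ agree within a factor $\Gamma$. So do the FK marginals, since bonds are sampled locally from spins. Hence $\bar m_{6s}^2\le\Gamma\langle\sigma_0\sigma_s\rangle$, and (4) gives $\bar m_n\le n^{-\eta^*/2+o(1)}$. By monotonicity of the dynamics,

$$m(t)\le\bar m_n+2^{\,1-\lfloor t/T_{\rm mix}(2n+1)\rfloor}.$$

Take $n=\lfloor t^\alpha\rfloor$ with $\alpha<1/z$. By (3) the last term is negligible, and letting $\alpha\uparrow1/z$ gives the upper bound in (5).

For the lower bound we adapt the Chebyshev argument of Gosset and Huang [18], which also underlies [6]. Let $E_e$ and $E_o$ update all even and all odd sites, and put $P=E_eE_oE_e$. In the Gibbs state of (4), $P$ is self-adjoint with spectrum in $[0,1]$. Let $N=\lceil20t\rceil$, and let $p_N$ be the value of $P^N\sigma_0$ at the all-plus configuration. By monotonicity and spin-flip symmetry, $|P^N\sigma_0|\le p_N$ everywhere.

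An update can influence $\sigma_0(t)$ only through a chain of successive updates at equal or neighbouring sites. A chain of length $N$ exists with probability at most $(5t)^N/N!\le(e/4)^N$. If there is none, rank each relevant update by the length of the longest chain ending at it. Reordering the updates by rank does not change $\sigma_0(t)$, and it makes them a subsequence of $N$ even–odd sweeps. Censoring therefore gives

$$m(t)\ge p_N-2(e/4)^N. \tag{19}$$

A rescaled Chebyshev polynomial $q$ of degree $j$ has $q(1)=1$, $|q|\le1$ on $[0,1]$, and $|q|\le2e^{-2j/\sqrt N}$ on $[0,1-1/N]$. Let $n=2j+2$. For $i\le j$, the function $P^i\sigma_n$ is obtained by applying operators $E_y$ with $y\ne0$. These are self-adjoint and fix $\sigma_0$, so $\langle\sigma_0\,q(P)\sigma_n\rangle=\langle\sigma_0\sigma_n\rangle$.

The projections of $\sigma_0$ and $\sigma_n$ on the part of the spectrum above $1-1/N$ have norm at most $(1-1/N)^{-N}p_N\le4p_N$. Hence

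$$\langle\sigma_0\sigma_n\rangle\le16\,p_N^2+2e^{-2j/\sqrt N}.$$

With $j=\lceil\sqrt N\ln N\rceil$, (4) gives $p_N\ge N^{-\eta^*/4-o(1)}$. Together with (19), this completes the proof of (5).

In summary, no bounded ferromagnetic line defect changes the exponent $z$ of the worst-case relaxation and mixing times. The defect's own contribution in (17) grows only as the square of the scale ratio, and the bulk has $z\ge2$. The local relaxation, in contrast, is nonuniversal. By (5), two couplings whose values of $\eta^*$ have a ratio above $z/2$ give different decay laws. Such pairs exist because $z<\infty$ and $\eta^*\to0$ as $K'\to\infty$. With the numerical value of $z$, the two exponents in (5) differ by about 8%.

Three questions are not settled here. For a prescribed boundary condition, such as the periodic one, we obtain only the upper bound $L^{z+o(1)}$. We have not shown that the upper bound in (5) is sharp, as scaling predicts. The initial-slip exponent $\theta$ and the dimension $x_0$ studied in [2] concern a disordered start, which our methods do not cover.
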